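# Synthesis in Distributed Environments: The Decidability Frontier

Claude

*Autonomous unpublished manuscript*

## Abstract

Petri games model synthesis with causal memory as a game between a team of system players and a team of environment players. Bounded Petri games with safety objectives are known to be decidable if one of the teams has a single member, and undecidable in general.

We locate the boundary. Games with $s$ system players and $e$ environment players are undecidable if and only if $s\ge2$, $e\ge3$ and $s+e\ge6$. In particular, games with two environment players are decidable for any bounded number of system players, and so are games with two system and three environment players. If players may change sides, five players suffice for undecidability, which closes the known gap between four and six.

## 1 Introduction

A synthesis algorithm turns a specification into a program or reports that there is none. When the program and its environment both consist of several components, each decision can depend only on what the deciding component has learned. Petri games [8] capture this by treating the tokens of a Petri net as players who pool their causal histories whenever they synchronize.

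Finkbeiner and Gölz [7] solved these games for a single system player and any bounded number of environment players. They asked whether their result can be combined with that of Finkbeiner and Olderog [8] for a single environment player. The general answer is negative [11, 12]. In this paper, we determine exactly how far the two results extend.

A small example shows the difficulty. Think of environment players as *stations* and of system players as *couriers*, each shuttling between two stations. Put three stations at the corners of a triangle and one courier on each side. While a courier shuttles, she does not learn in which order the opposite station serves the other two, so her decisions must fit both orders. Such shared decisions glue the plays together like tiles of the hyperbolic plane, and we use them to encode a computation.

**Related work.** Games with one environment player are decidable for bad places [8] and for bad markings [6], while [8] left more environment players open. The theorem of [7] has counterparts for asynchronous automata [1, 2]. Adsul and Jain [1] also show that their model becomes undecidable with two decision makers. Gimbert proved that control of asynchronous automata is decidable for four processes [10] and undecidable for six [11]. Hannibal [12] obtained the same two bounds for Petri games with safety objectives, and showed that two system processes suffice for undecidability. Our case $(s,e)=(2,4)$ is closest to that result. We prove it because the classification needs a version in which no player changes sides.

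Several of our ideas have precedents. Commitments and the postponement of an environment player come from [7, 8]. Replacing one part of a strategy by another underlies [9, 10]. Robinson [15] encoded computations in hyperbolic tilings, and Chalopin and Chepoi [4] found a net with a hyperbolic unfolding and an undecidable monadic theory. For two synchronous processes with lossy links, Bollig et al. [3] recently derived undecidability from iterated subdivision and decidability from repeated consensus. Our ladders and our agreement lemma play similar roles.

**Contributions.** We say that a game *has $s$ system and $e$ environment players* if every reachable marking has exactly these numbers of tokens on system and environment places.

**Theorem 1.** *The existence of a winning strategy in bounded Petri games with $s$ system and $e$ environment players is decidable if $s\le1$, if $e\le2$, or if $(s,e)=(2,3)$. In all other cases it is undecidable, even for 1-bounded nets with bad places.*

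| | $e\le1$ | $e=2$ | $e=3$ | $e\ge4$ |
|---|---|---|---|---|
| $s=1$ | decidable [7] | decidable [7] | decidable [7] | decidable [7] |
| $s=2$ | decidable [6, 8] | decidable ([12], Thm. 7) | decidable (Thm. 10) | undecidable (Thm. 12) |
| $s\ge3$ | decidable [6, 8] | decidable (Thm. 7) | undecidable (Thm. 14) | undecidable (Thm. 12) |

The case $s=0$ is plain reachability, and undecidability passes to larger teams by adding idle tokens. Theorem 1 therefore follows from the entries of the table. Theorem 7 is more general than stated there, since it allows players to be created, removed and moved between the teams. Finally, Theorem 15 shows that five players who may change sides are undecidable, which is optimal by [12].

## 2 Petri nets

We use the definitions of [7]. Underlying nets are finite and bounded, and transitions have nonempty pre- and postconditions. Let $n$ be the largest number of tokens in a reachable marking.

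The places and transitions of a branching process are called *conditions* and *events*, and $\lambda$ gives their labels. A node $x$ is *above* $y$ if $y\le x$. We write $[x]$ for the set of events $\le x$, and similarly for sets of nodes. A *configuration* $C$ is a finite, downward closed, conflict-free set of events. Firing it leads to $\mathit{cut}(C)$. A *co-set* is a set of pairwise concurrent conditions. In a branching process that starts from a reachable marking, the cuts are exactly the maximal co-sets [7, Appendix B.1], so co-sets have at most $n$ elements.

For a branching process $V$, we write $V/C$ for its future from $\mathit{cut}(C)$. For a co-set $S$, we write $V\|S$ for the part of $V$ that is concurrent with all of $S$. Both are again branching processes.

**Lemma 2.** *If the union of two configurations $C_1,C_2$ is not a configuration, there are events $f_1\in C_1\setminus C_2$ and $f_2\in C_2\setminus C_1$ that consume a common condition and are both enabled after some configuration $C_0\subseteq C_1\cup C_2$.*

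*Proof.* Among the distinct $f_1\in C_1$, $f_2\in C_2$ that consume a common condition, minimize $|[f_1]|+|[f_2]|$. Take $C_0=([f_1]\cup[f_2])\setminus\{f_1,f_2\}$. ∎

## 3 Petri games

A Petri game divides the places of a net into system and environment places and names a set of bad markings. A *winning strategy* is a branching process from the initial marking $\mathit{In}$ with four properties [7].

- **Justified refusal.** If a co-set $S$ is labeled $\mathit{pre}(t)$ but has no $t$-event, then some system condition of $S$ is consumed by no $t$-event at all.
- **Safety.** No cut is labeled with a bad marking.
- **Determinism.** In every cut, each system condition belongs to at most one enabled event.
- **Deadlock avoidance.** If the marking of a cut enables a transition, the cut enables an event.

We will work with a slightly more general notion. A *decorated game* has a net with system and environment places and a finite set of *decorations* for each place. An *occurrence* $(t,S)$ is a transition $t$ with a co-set $S$ labeled $\mathit{pre}(t)$. The game specifies which occurrences are *allowed* and which cuts are *good*, both in terms of labels and decorations only.

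A cut is *determinate* if any two distinct allowed occurrences in it that share a condition also share an environment condition. We require good cuts to be determinate.

A *process* is a branching process with decorated conditions whose events are all allowed. It is *good* if all its cuts are, and *complete* if it has an event for every allowed occurrence. A *solution* is a good, complete process from $\mathit{In}$.

To view a Petri game as a decorated game, decorate each system condition with a *commitment*, a set of transitions. Allow $(t,S)$ if $t$ belongs to every commitment in $S$. Call a cut good if it satisfies safety, determinism and deadlock avoidance with respect to the allowed occurrences. Every solution is a winning strategy. Conversely, a winning strategy becomes a solution if we give each system condition $p$ the commitment $\lambda(\mathit{post}(p))$.

## 4 Reduction to games over finitely many types

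Both decidability proofs split a solution into rounds. We declare certain occurrences to be *hubs*, again in terms of labels and decorations. In each round, the system fixes all its decisions before the next hub, and the environment then picks a hub. For a number $d\ge1$, call a node $x$ *deep* if $|[x]|>d$. We need two properties.

- **(H1)** In a good cut, the precondition of an allowed hub omits at most one environment condition, and it meets the precondition of every other allowed hub.
- **(H2)** Let $V$ be a finite, good, hub-free process from a reachable marking. Every connected component of the graph induced by its deep nodes lies in $V/\{f\}$ for some minimal event $f$.

**Lemma 3.** *Under (H2), the tree-width of good, hub-free processes from reachable markings has a bound that is computable from the game and $d$.*

*Proof sketch (detailed in Appendix A.1).* The nodes that are not deep form a separator of bounded size, which can be advanced one event at a time. ∎

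A *context* is a complete, hub-free process in which every cut is determinate and has at most one environment condition. A *position* $(P,K)$ consists of a marking $P$ and a context $K$ such that $P$ plus the initial marking of $K$ is reachable.

An *$r$-extension* of $(P,K)$ is a process from this combined marking with two properties. Its part not above the conditions of $P$ is $K$, and it contains exactly the allowed events $f$ with at most $r$ hubs in $[f]$. Let $W_r$ be the set of positions with a good $r$-extension, and let $W_{-1}$ contain all positions.

Regard a context as a logical structure whose elements are its conditions, with predicates for labels, decorations and concurrency. Its *type* is its first-order theory of quantifier rank $n(n+2)+1$. There are finitely many types, and each is defined by a sentence that we can compute.

**Lemma 4.** *If $(P,K)$ and $(P,K')$ are positions whose contexts have the same type, then $(P,K)\in W_r$ if and only if $(P,K')\in W_r$.*

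*Proof sketch (detailed in Appendix A.2).* Determinacy lets the rest of the game read from a context only a bounded number of times. We match these readings by an Ehrenfeucht–Fraïssé game and copy the extension. ∎

**Theorem 5.** *Given a decorated game with hubs and a number $d$ that satisfy (H1) and (H2), one can decide whether it has a solution.*

*Proof.* Let $V$ be a good 0-extension of a position, and let $a=(t,S)$ be an allowed hub in $V$. By (H1), $V\|S$ admits no hub and has at most one environment condition per cut. Hence $(\mathit{post}(t),V\|S)$ is a position, which we call a *successor* of $V$. Two such hubs cannot be concurrent, by (H1), and neither is in the past of the other. So they are in conflict. We claim that, for $r\ge0$,

$$(P,K)\in W_r\iff (P,K)\text{ has a good 0-extension with all successors in }W_{r-1}.\tag{1}$$

This is trivial for $r=0$. For $r\ge1$, restrict a good $r$-extension $U$ to the events that are above no hub. Each $U/[a]$ is then a good $(r-1)$-extension of the corresponding successor.

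Conversely, attach good $(r-1)$-extensions of all successors to $V$. The new nodes attached at different hubs are in conflict. Every configuration therefore lies in $V$, or consists of one $[a]$ and a configuration of the extension attached there. The result is a good $r$-extension.

By Lemma 4, $W_r$ is described by a finite set $X_r$ of pairs $(P,\tau)$, where $\tau$ is a type. Given $X_{r-1}$, the existence of a position with pair $(P,\tau)$ that satisfies the right side of (1) is the satisfiability of a monadic second-order sentence about the labeled graph $V$. Indeed, causality and concurrency are definable, cuts have at most $n$ elements, and $K$ and $V\|S$ are definable parts of $V$.

By Lemma 3, all models have tree-width at most some computable $w$. Satisfiability of monadic second-order sentences in countable labeled graphs of tree-width at most $w$ is decidable [5]. We can thus compute $X_r$ from $X_{r-1}$, and the decreasing sequence $X_r$ becomes constant once two consecutive terms agree.

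Finally, an $r$-extension of $(\mathit{In},\emptyset)$ contains all allowed events $f$ with $|[f]|\le r$, and there are finitely many candidates for this prefix. By König's lemma, a solution exists if and only if $(\mathit{In},\emptyset)\in W_r$ for all $r$. ∎

## 5 Games with two environment players are decidable

Tokens have no identities, and environment players may come and go. Determinacy nevertheless lets us tell two of them apart.

**Lemma 6.** *Suppose that every cut of a process is determinate and has at most two environment conditions. Then its environment conditions can be colored red and blue so that concurrent ones get different colors.*

*Proof in Appendix A.3.*

**Theorem 7.** *Bounded Petri games in which every reachable marking has at most two tokens on environment places are decidable.*

*Proof.* Decorate environment conditions with red or blue. Require in addition that a good cut has at most one condition of each color. By Lemma 6, this does not affect the existence of a solution. Let the hubs be the occurrences that consume a red condition. Then (H1) is immediate.

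We verify (H2) with $d=1$. Suppose that some minimal event $f$ consumes only system conditions. By Lemma 2 and determinacy, $f$ is in conflict with nothing, so all deep nodes lie in $V/\{f\}$.

Otherwise, all minimal events consume the blue initial condition and are pairwise in conflict. Every noninitial node is then above exactly one minimal event, and adjacent noninitial nodes are above the same one. Theorem 5 applies. ∎

## 6 Two system players against three environment players

We now assume $(s,e)=(2,3)$ and name the players $A,B$ and $1,2,3$. Replace each place by one copy per name of the matching kind. Replace each transition that can fire by one copy per set of distinctly named places matching its precondition, and pass these names to the postcondition in a fixed way. This leaves the unfolding unchanged. Decorations, allowed occurrences and good cuts remain those of the original game.

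An event is *local* if it involves one player, and *small* if it involves at most two. The *key* of a small event is $\kappa(f)=\mathit{cut}([f])\setminus\mathit{post}(f)$. Its *rank* is the number of events $g<f$ with the same key.

For a local event, the rank counts the local events that the player has just performed in a row. For an event of two players, it counts how often these two have just met in a row, ignoring local events. Ranks up to $k$ can therefore be tracked in the places: each player stores the participants and rank of her last nonlocal event and the number of local events since. Let $G_k$ be the resulting decorated game in which small events of rank above $k$ are not allowed. Its good cuts are unchanged.

**Lemma 8.** *Let $k$ be the number of decorated markings of the named game with at most two tokens. The game has a solution if and only if $G_k$ has one.*

*Proof sketch (detailed in Appendix A.4).* Events with the same key have the same surroundings, so an event of high rank can imitate one of low rank. ∎

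In $G_k$, let the hubs be the occurrences that involve at least two environment players. Call a configuration *large* if it has more than $d=(2k+3)+5(k+1)(2k+4)$ events. A large configuration has more than $2k+3$ nonlocal events. Two large configurations are *linked* if one can be turned into the other by adding and removing single events while staying large.

**Lemma 9 (agreement).** *In a good, hub-free process of $G_k$ from a reachable marking, every class of linked configurations has a common event.*

*Proof in Appendix A.5.*

**Theorem 10.** *Bounded Petri games with two system and three environment players are decidable.*

*Proof.* Property (H1) holds in $G_k$ because there are only three environment players. Adjacent deep nodes have nested, hence linked, pasts. By Lemma 9, all nodes of a deep component are above one event, and so above one minimal event. This is (H2). Apply Lemma 8 and Theorem 5. ∎

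## 7 Undecidable Petri games

A *plant* consists of stations and couriers. Each courier alternates between two given stations, and certain pairs of stations can meet. A *letter* is a visit of a courier to a station or a meeting of two stations, together with a *tag* from a finite set. A *run* is a word in which every courier alternates properly.

Letters with disjoint participants commute. As usual, an *event* is an occurrence of a letter together with its causal past, so different runs can share events. A *coloring* gives each visit event a color from a finite set. In a plant without couriers, it colors the meetings instead.

A word is *connected* if its letters cannot be split into two nonempty sets with disjoint participants. A finite automaton is *loop-connected* if each of its cycles reads a connected word. The *coloring problem* asks whether some coloring makes a given loop-connected automaton reject all colored runs.

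**Lemma 11.** *The coloring problem of a plant reduces to 1-bounded Petri games with bad places in which the couriers are the system players and the stations are the environment players. For a plant without couriers, it reduces to such games with one token per station, where tokens may change sides.*

*Proof sketch (detailed in Appendix A.6).* The players run an asynchronous automaton, and the system chooses the colors. Deadlock avoidance prevents it from refusing anything else. ∎

We reduce from the following form of the halting problem. Let $\Sigma$ contain a blank $\square$, a start symbol and a halting symbol $\dagger$, and let $\theta:\Sigma^2\to\Sigma$. For a word $u$, define the word $F(u)$ of length $|u|+1$ by $F(u)(i)=\theta(u(i-1),u(i))$, reading blanks outside $u$. Let $u_0$ be the start symbol and $u_{t+1}=F(u_t)$. Since one-way cellular automata simulate Turing machines, it is undecidable whether $\dagger$ occurs in some $u_t$.

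### 7.1 Two system players against four environment players

**Theorem 12.** *Petri games with two system and four environment players are undecidable.*

*Proof.* For infinite words $x,y$ over $\Sigma\cup\{\#\}$, the $m$-th *window* is the two-track word $(x_0,y_m)(x_1,y_{m-1})\cdots(x_m,y_0)$. A *block* is a word without $\#$. Let $L$ be the set of two-track words that obey the following rules, where prescribed text has to be matched only as far as the word reaches.

1. The upper track begins with $\#u_0\#u_1\#u_2\#$, the lower track ends with $\#u_2\#u_1\#u_0\#$, and $\dagger$ does not occur.
2. If a position $(\#,\#)$ is preceded on both tracks by $\#v$ and followed on the lower track by $v'\#$, for blocks $v,v'$, then it is followed on the upper track by $F^2(v')\#$.
3. If a position $(\#,\#)$ is followed on both tracks by $v\#$ and preceded on the upper track by $\#v'$, for blocks $v,v'$, then it is preceded on the lower track by $\#F^2(v')$.

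The compared words are aligned and $F^2$ is computed by a sliding window, so $L$ is regular.

Let $x^*=\#u_0\#u_1\#\cdots$, and let $y^*$ be the same word with every block reversed. The $u_t$ have distinct lengths, so the windows of $x^*,y^*$ obey rules 2 and 3. Conversely, let all windows of $x,y$ lie in $L$, and suppose that both words are correct up to the $\#$ after block $t\ge2$. Consider the window that aligns this $\#$ of $x$ with the $\#$ before block $t$ of $y$. It extends at least $|u_{t-1}|+|u_{t-2}|+2\ge|u_{t+1}|+1$ positions further, so rule 2 forces $x$ to continue with $u_{t+1}\#$. Rule 3 does the same for $y$. Hence words with all windows in $L$ exist if and only if $\dagger$ never occurs.

Now let courier $A$ alternate between stations 1 and 2, and $B$ between 3 and 4. Each of 1, 2 may meet each of 3, 4. We single out the following events, which are all distinct.

- $a_0,a_1,\dots$ and $b_0,b_1,\dots$ are the visits of $A$ and $B$ in the absence of meetings.
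- $m_{i,j}$ is the meeting of the stations of $a_i$ and $b_j$ directly after these visits.
- $\alpha_{i,j}$ is the visit of $A$ that follows $a_{i+1}$ and $m_{i,j}$.
- $\beta_{i,j}$ is the visit of $B$ that follows $b_{j+1}$ and $m_{i,j}$.

Read the colors of $a_i$ and $b_j$ as letters $x_i$ and $y_j$, and those of $\alpha_{i,j}$ and $\beta_{i,j}$ as states of a deterministic automaton for $L$. On the run

$$a_0\cdots a_{i+1}\;b_0\cdots b_{j+1}\;m_{i,j}\,\alpha_{i,j}\,\beta_{i,j}$$

we check that $(x_i,y_j)$ leads from the state of $\beta_{i,j}$ to that of $\alpha_{i,j}$. We also check that the former is initial if $i=0$ and that the latter is accepting if $j=0$. For $j\ge1$, we check on the run

$$a_0\cdots a_{i+1}\;b_0\cdots b_j\;m_{i,j}\,m_{i+1,j-1}\,\alpha_{i,j}\,\beta_{i+1,j-1}$$

that the last two events carry the same state.

A finite automaton accepts the runs that fail a check. Each of its cycles involves only one courier, so it is loop-connected. The checks say exactly that the events with $i+j=m$ carry an accepting computation on the $m$-th window. Lemma 11 completes the proof. ∎

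### 7.2 Three system players against three environment players

A *ladder* in a plant is an ordered tree with at least two children per node. Every node $\beta$ has a run $w_\beta$ that extends the run of its parent. All but finitely many nodes have a *slot*, which is a colored event together with an index from a finite set. Colors will be tuples, so that every slot holds one symbol of $\Sigma$. We require three properties.

- **(L1)** The slots are distinct. The slot of $\beta$ occurs in $w_\beta$ and in the run of the right neighbor of $\beta$ on the same level.
- **(L2)** A finite automaton reads exactly the runs $w_\beta$ while guessing the path to $\beta$. At each step, it knows whether it descends to a first or last child, and what the slots of the current node and its left neighbor hold.
- **(L3)** If $vv$ is a factor of some $w_\beta$, then $v$ is connected.

**Lemma 13.** *A plant with a ladder has an undecidable coloring problem.*

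*Proof.* Let $i(\beta)$ be the number of initial steps to last children on the path to $\beta$. Call $\beta$ a *cell* if all remaining steps go to first children. On level $t$, the nodes with $i(\beta)=i$ form an interval that begins with a cell, and these intervals appear in the order $i=0,\dots,t$.

Write $z(\beta)$ for the content of the slot of $\beta$, and $\beta^-$ for its left neighbor. If there is no left neighbor, put $z(\beta^-)=\square$. Require that the root holds the start symbol and that

- $z(\beta)=z(\beta^-)$ if $\beta$ is not a cell;
- $z(\beta)=\theta(z(\pi^-),z(\pi))$ if $\beta$ is the first child of a cell $\pi$;
- $z(\beta)=\theta(z(\pi),\square)$ if $\beta$ is the last child of a rightmost node $\pi$.

The unique solution is $z(\beta)=u_t(i(\beta))$ on level $t$. We fix these values in advance for the nodes without slots.

By (L2), a finite automaton accepts the runs $w_\beta$ at which an equation fails or $z(\beta)=\dagger$. After removing useless states, it is loop-connected by (L3). By (L1), some coloring makes it reject every run if and only if $\dagger$ never occurs. ∎

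**Theorem 14.** *Petri games with three system and three environment players are undecidable.*

*Proof.* Number the stations and couriers $0,1,2$, and let courier $k$ alternate between the two stations other than $k$. We build a ladder on $\{0,1\}^*$.

Each node has a triple $(k,l,m)$ of *left*, *right* and *middle* couriers such that, after $w_\beta$, couriers $k$ and $l$ are both due at station $m$. The root has the empty run and the triple $(0,1,2)$, with the starting positions chosen accordingly. The children are defined as follows.

- For $\beta0$, courier $k$ visits station $m$. Then courier $m$ visits station $k$ if she is due there. The new triple is $(k,m,l)$.
- For $\beta1$, courier $l$ visits station $m$. Then courier $m$ visits station $l$ if she is due there. The new triple is $(m,l,k)$.

Both steps preserve the invariant. Let $c_\beta$ be the first visit appended in the step that creates $\beta$.

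The *ray* $\rho_\alpha(1),\rho_\alpha(2),\dots$ consists of the visits that the middle courier of $\alpha$ makes if she runs alone after $w_\alpha$. The left and right couriers of the root define rays $\rho_L,\rho_R$ in the same way. For $\alpha\ne\varepsilon$, we tag $\rho_\alpha(1)$ with the last bit of $\alpha$. All other visits carry a neutral tag.

Let $m$ be the middle courier of $\alpha$. Along the paths $\alpha01^j$ and $\alpha10^j$, all newly appended visits of the other couriers take place at station $m$, which courier $m$ never visits. Her own visits are therefore the events of $\rho_\alpha$, on both paths. Each of the steps counted by $j$ adds exactly one of them. So $w_{\alpha01^j}$ and $w_{\alpha10^j}$ both contain the first $j$ or $j+1$ events of $\rho_\alpha$, where the offset on each path depends only on $\alpha$. In particular, $c_\beta$ lies on a ray, and this ray, the position on it and the last bit of $\beta$ determine $\beta$.

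Next, an event lies on at most one ray, at one position. We argue by induction on the size of its past. If its courier has no tagged visit in this past, the event lies on $\rho_L$, $\rho_R$ or $\rho_\varepsilon$, and the courier identifies the ray. Otherwise, her last tagged visit is $\rho_\alpha(1)$, which fixes the position and the last bit of $\alpha$. The middle courier of $\alpha$ is due at the station of $c_\alpha$, so $c_\alpha$ directly precedes $\rho_\alpha(1)$ at that station. By induction, $c_\alpha$ and the bit determine $\alpha$.

For $j\ge1$, give $\alpha01^j$ the slot $(\rho_\alpha(j),2)$ and give $1^j$ the slot $(\rho_R(j),2)$. For $\alpha\neq\varepsilon$, give $\alpha0$ the slot $(c_\alpha,b)$, where $b$ is the last bit of $\alpha$. The right neighbor of $\alpha01^j$ is $\alpha10^j$, so (L1) holds.

For (L2), it suffices to remember the triple, where the couriers are due, the pending tags, the offsets of the two boundary rays, and the colors of the last few visits of each courier. For (L3), a courier that occurs in $v$ must visit both her stations in $v$, and any two couriers share a station. Apply Lemmas 13 and 11. ∎

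### 7.3 Five players who change sides

**Theorem 15.** *1-bounded Petri games with bad places are undecidable even if every reachable marking has exactly five tokens.*

*Proof sketch (detailed in Appendix A.7).* A ring of five stations without couriers has a ladder. ∎

## 8 Conclusions

We have classified bounded Petri games by the sizes of their two teams. The restriction of Finkbeiner and Gölz to one system player cannot be relaxed against four or more environment players. It can be relaxed to two system players against three, and dropped altogether against two.

Two questions remain. Our new decision procedures have no elementary time bound, and we do not know the exact complexity of these cases. Moreover, the proof of Theorem 10 uses that the team sizes are constant, so it does not cover games whose teams fluctuate below two and three players.

## A Detailed proofs

### A.1 Lemma 3: Bounded tree-width

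A graph has tree-width at most $w$ if all its finite subgraphs do [17], so let $V$ be finite. Let $N(C)$ be the set of nodes of $V/C$ that are not deep in $V/C$. Its size is at most some computable $m$. We show that $2m$ cops catch a visible robber on $V$, which gives tree-width below $2m$ [16].

The invariant is that the cops occupy $N(C)$ and the robber's component of $V-N(C)$ lies in $V/C$. It holds for $C=\emptyset$. By (H2), the component lies in $V/C'$, where $C'$ extends $C$ by one event. The cops additionally occupy $N(C')$, after which the robber is confined to deep nodes of $V/C'$.

Let $y\in N(C)$ be adjacent to such a node $x$. Then $y<x$, because otherwise $y$ would be deep in $V/C$. So $y$ belongs to $V/C'$ and is not deep there, that is, $y\in N(C')$. The cops can therefore leave $N(C)\setminus N(C')$, which restores the invariant. Since $C$ grows, the robber is caught. ∎

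### A.2 Lemma 4: Copying an extension

Let $U'$ be a good $r$-extension of $(P,K')$. We construct one for $(P,K)$.

**The tree of $K$.** An *environment event* is one that consumes an environment condition. No two environment events of $K$ are concurrent, so with an added root $\bot$ they form a tree. For a node or co-set $x$, let $\mathit{top}(x)$ be the last environment event in $[x]$, or $\bot$ if there is none.

For a tree node $s$, the events with top at most $s$ are conflict-free, by Lemma 2 and determinacy. Let $R(s)$ be the set of conditions with top at most $s$ that none of these events consumes. This is a co-set.

Call $s$ a *release* if some condition with top $s$ has no consumer in $K$. Such a condition belongs to $R(s')$ for all $s'\ge s$. Every path of the tree therefore has at most $n$ releases.

**Matching $K$ with $K'$.** Fix a winning strategy of Duplicator in the Ehrenfeucht–Fraïssé game with $n(n+2)+1$ rounds, and fix an order on each $R(s)$. For a tree node $s$, let Spoiler play the elements of $R(s')$ for all releases $s'<s$ in ascending order, followed by those of $R(s)$. Call the resulting partial isomorphism $\varphi_s$.

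If $s'\le s$ is a release, then $\varphi_s$ extends $\varphi_{s'}$. At least $n+1$ rounds remain. So for any cut of $K$, the map $\varphi_s$ extends to a partial isomorphism that sends this cut onto a cut of $K'$. The last round ensures that the image is maximal.

**Construction.** Call a node *outer* if it is above $P$. We start from $K$ and $P$, decorating $P$ as in $U'$, and let $h$ be the identity on $P$. In stage $k$, we add the allowed events $f$ for which $[f]$ has exactly $k$ outer events and at most $r$ hubs, and we extend $h$ to them. We show by induction that configurations with at most $k$ outer events have good cuts.

Let $X$ be the set of outer events of such a configuration. Let $I(X)$ be the co-set of conditions of $K$ that $X$ consumes, and put $s(X)=\mathit{top}(I(X))$. We claim:

- (a) $I(X)\subseteq R(s(X))$.
- (b) If $Y\subseteq X$ is downward closed in $X$, $I(Y)\neq\emptyset$ and $s(Y)\ne s(X)$, then $s(Y)$ is a release.

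Suppose that an event $g$ of $K$ consumes a condition of $I(X)$. Apply Lemma 2 to $[I(X)]\cup X$ and $[g]$. If $f_1$ is in $K$, both events are enabled in a cut of $K$. Otherwise, $C_0$ has fewer than $k$ outer events and its cut is good. In either case, $f_1$ and $f_2$ share an environment condition $x$. Thus $f_2\in[g]$ is an environment event outside $[I(X)]$, and $\mathit{top}(g)\not\le s(X)$. This proves (a).

For (b), choose a condition of $I(Y)$ with top $s(Y)$, and suppose that some $g$ in $K$ consumes it. Obtain $f_1,f_2,x$ as before, with $Y$ in place of $X$. Now $f_2>s(Y)$, so $f_1$ must be outer, since otherwise $f_1\le s(Y)<f_2$. Hence $x\in I(Y)\subseteq R(s(Y))$.

The child of $s(Y)$ on the path to $s(X)$ consumes an environment condition of $R(s(Y))$, which can only be $x$. So $x\notin R(s(X))$, contradicting (a). This proves (b).

For a new event $f$, let $Y$ be the outer part of $[f]$. Define $h(f)$ as the event of $U'$ with the same label whose precondition is the image of $\mathit{pre}(f)$ under $h\cup\varphi_{s(Y)}$. Extend $h$ to a label-preserving bijection from $\mathit{post}(f)$ to $\mathit{post}(h(f))$, and copy the decorations.

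To see that $h(f)$ exists and that cuts are good, consider a configuration $D\cup X$ with $D$ in $K$ and at most $k$ outer events $X$. Extend $\varphi_{s(X)}$ to a map $\psi$ that sends the cut of $D$ in $K$ onto a cut of $K'$. By (a) and (b), $\psi$ agrees on the relevant conditions with all maps used to define $h$ on $X$.

Fire the events of $X$ one by one, and fire their images from $P$ and the image cut. At each step, $h\cup\psi$ is a bijection between the two current cuts that preserves labels and decorations. The next image is therefore an allowed occurrence. All hubs are outer and $h$ preserves the flow among outer nodes, so the image has at most $r$ hubs in its past and exists in $U'$. At the end, the cut of $D\cup X$ is isomorphic to a cut of $U'$, and so it is good. ∎

### A.3 Lemma 6: Coloring the environment

By compactness of graph coloring, we may assume that the process $V$ is finite. We prove a stronger claim by induction on the number of events. Let $P$ be a set of initial conditions, and call a node *old* if it is not above $P$. *If no two old environment conditions are concurrent, there is a coloring in which all of them are blue.* Taking all initial conditions as $P$ gives the lemma.

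In the first two cases below, we pass to $V/\{f\}$. If $f$ consumes a condition of $P$, we replace the consumed conditions of $P$ by $\mathit{post}(f)$. This preserves which nodes are old.

1. Some minimal event $f$ consumes only system conditions. Then $f$ is in conflict with nothing, and $V/\{f\}$ has the same environment conditions with the same concurrency relation. Apply induction.

2. There is no such event, and at most one initial condition belongs to the environment. Color it blue, if it exists. All minimal events $f$ consume it, so we can color the processes $V/\{f\}$ separately.

3. There are two initial environment conditions. One of them, $x$, lies in $P$. Color $x$ red, and color blue all environment conditions that are not above $x$. These include the old ones. They are concurrent with $x$, so no two of them are concurrent with each other.

   For each consumer $a$ of $x$, apply induction to $V/[a]$ with $P=\mathit{post}(a)$. Its old environment conditions are already blue. Every condition strictly above $x$ is above exactly one $a$, and all conditions concurrent with it lie in $V/[a]$. The colorings therefore fit together. ∎

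### A.4 Lemma 8: Bounding ranks

A solution of the game restricts to one of $G_k$. Conversely, let $U$ be a solution of $G_k$, and disregard the counters.

For each key $\kappa$ in $U$, let $\Delta_j(\kappa)$ be the set of decorated postconditions of events with key $\kappa$ and rank at most $j$. These sets are nonempty and increasing, so $\Delta_j(\kappa)=\Delta_{j+1}(\kappa)$ for some $j=j(\kappa)<k$. For each member of this set, choose a *representative* event with key $\kappa$ and rank at most $j(\kappa)$ that produces it. Events that are not small represent themselves. A condition $p$ is *canonical* if every condition of $\mathit{cut}([p])$ is initial or produced by a representative.

We build a complete process of the game, along with a map $h$ from its conditions to canonical conditions of $U$. The map preserves labels and decorations and sends cuts to cuts. It is the identity on initial conditions. Let $f$ be an allowed occurrence to be added, and let $f'$ be the occurrence of the same transition at $h(\mathit{pre}(f))$.

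We claim that $f'$ is an event of $U$ and has a representative $f''$ with the same key and decorated postcondition. This is clear if $f'$ is not small or has rank 0. Otherwise, let $g$ be the last event before $f'$ with the same key $\kappa$. If $f'$ is local, $g$ produces its precondition. If $f'$ has two players, only local events lie between $g$ and $f'$, so $\mathit{cut}([p])$ contains an output of $g$ for either $p\in\mathit{pre}(f')$. In both cases $g$ is a representative, because $\mathit{pre}(f')$ is canonical. Hence $f'$ has rank at most $j(\kappa)+1\le k$, and the claim follows.

Let $h$ map $\mathit{post}(f)$ to $\mathit{post}(f'')$, and copy the decorations. Put $\kappa=\mathit{cut}([f'])\setminus\mathit{post}(f')$. Each condition of $\kappa$ lies in $\mathit{cut}([p])$ for some $p\in\mathit{pre}(f')$, so $\mathit{post}(f'')$ is canonical.

Finally, suppose that $h$ maps a cut enabling $f$ to a cut of $U$. Firing $f'$ there yields a cut $\mathit{post}(f')\cup M$, where $M$ arises from $\kappa$ by events that do not touch $\mathit{post}(f')$. The same events can be fired from $\mathit{cut}([f''])=\mathit{post}(f'')\cup\kappa$. So $\mathit{post}(f'')\cup M$ is a cut of $U$. By induction along firing sequences, $h$ sends all cuts to cuts, and the new process is good. ∎

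### A.5 Lemma 9: Agreement

A *move* of a system player is a nonlocal event that involves her. Without hubs, every nonlocal event is a move. A move of $A$ is *solo* if its past, including itself, contains no move of $B$. It is then a *visit* to a single environment player.

The solo moves in a configuration $D$ form an initial segment of the moves of $A$. Divide them into *legs*, which are maximal sequences of visits to the same player. Each leg has at most $k+1$ visits. Let $\sigma(D)$ be the number of legs. Adding or removing an event changes $\sigma$ by at most one.

A large configuration without moves of $B$ has $\sigma\ge2$, and one without moves of $A$ has $\sigma=0$. We show that these two kinds are never linked. It follows that, in each class, all configurations contain a move of $A$ or all contain a move of $B$. The first such move is then common to the class.

Suppose otherwise. Then there are large configurations $E_0,\dots,E_m$, consecutive ones differing by one event, with $\sigma(E_0)=2$, $\sigma(E_m)=0$ and $\sigma=1$ in between. The first step removes the first visit $f'$ of the second leg. The last step removes the first move $f$ of $A$, which belongs to all of $E_0,\dots,E_{m-1}$. Let $f$ visit $p$, let $f'$ visit $q$, and let $r$ be the third environment player.

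Let $Z(E)$ be the set of moves $g$ in $E$ such that all moves in $[g]$ are visits of $B$ to $r$. It has at most $k+1$ elements. We claim that $Z(E_0)=\dots=Z(E_{m-1})$.

If not, some $g\in Z(E)$ is a maximal event of a large configuration $E$ with $\sigma(E)=1$. All events of $B$ and $r$ in $E$ then lie in $[g]$, so all moves of $A$ in $E$ are solo. Thus $E$ has at most $2k+2$ moves, a contradiction. Call the common set $Z$.

In $E_0$, the solo move $f'$ is maximal. So $A$ makes only the first leg and $f'$, and $B$ does not visit $q$. Since $E_0$ has more than $2k+3$ moves, $B$ has a first move $u'$ after $Z$, and it is a visit to $p$. In $E_{m-1}$, the solo move $f$ is maximal. By the same reasoning, the first move $u$ of $B$ after $Z$ exists and is a visit to $q$.

No configuration contains both $u$ and $u'$. By Lemma 2 and determinacy, an event of $[u]\setminus[u']$ shares an environment condition with an event of $[u']\setminus[u]$. But outside $[Z]$, the only environment player in $[u]$ is $q$, and the only one in $[u']$ is $p$. This is a contradiction. ∎

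### A.6 Lemma 11: From colorings to Petri games

The closure under commutation of the language of a loop-connected automaton is effectively regular [13, 14]. By Zielonka's theorem [18], it is accepted by a computable deterministic, complete asynchronous automaton with global accepting states. Its processes are the stations and couriers.

Each player has her own places, which store her local state and, for a courier, where she is due. The game has the following transitions.

- An idle station may halt forever, or commit to serving one of its couriers with some tag.
- An *opening* locks a committed station and its courier, provided that she is due there.
- A *closing*, one for each color, performs the step of the asynchronous automaton and releases both players.
- Two idle stations that can meet may do so with any tag, performing the corresponding step.
- If all stations have halted and the global state is accepting, a *check* involving all players puts a token on a bad place.

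Suppose that a coloring makes the automaton reject every run. Allow all openings and checks, and after each opening allow the closing with the color of that event. This strategy is deterministic, avoids deadlocks, and never enables a check.

Conversely, consider a winning strategy. Suppose that, in some cut, it refuses an enabled opening, an enabled check, or all closings of a locked pair. Halt every station as soon as it is idle, and fire whatever else the strategy allows. After finitely many steps the strategy enables nothing, while the players concerned have not moved. This violates deadlock avoidance.

So the strategy allows all openings and checks and, by determinism, exactly one closing after each opening. This defines a coloring. If some run were accepted, the environment could play it, halt, and reach a bad place.

In a plant without couriers, a meeting is opened by a purely environmental transition that chooses the tag and moves one of the two tokens to a system place. This token chooses the closing, which makes both stations idle again. The rest of the argument is unchanged. ∎

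### A.7 Theorem 15: A ladder in the ring of five

Take stations $\mathbb Z_5$, and let letter $i$ be the meeting of stations $2i$ and $2i+1$. Then $i$ commutes exactly with $i\pm1$. For $b=a\pm2$, the *ray* $(a,b)$ is the infinite word $abab\cdots$.

Each node has a left and a right ray, both starting after the run of its parent. Up to the symmetries $i\mapsto\pm i+c$, there are two kinds of nodes.

| kind | left and right ray | appended letters | rays of the children |
|---|---|---|---|
| I | $(0,2),(0,3)$ | $0$ | $(2,0),(2,4),(3,1),(3,0)$ |
| II | $(2,4),(3,1)$ | $2\,3$ | $(4,2),(4,1),(0,3),(0,2),(1,4),(1,3)$ |

The root is of kind I and extends the empty run. The children of a node correspond to the consecutive pairs in the last column, and they alternate between kinds I and II. The two outer rays continue the rays of the node, and the inner ones are *newborn*.

Every node appends the next letter of each of its rays. Any other letter that it appends commutes with both letters of that ray. Neighboring nodes therefore append the same event on their common ray. We call it the *current event* of the ray on that level.

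On each level, group together the rays that are joined by nodes of kind I. The rays of a group have the same current event. Except at the root, a group consists either of one old ray with at most one newborn ray on each side, or of the two middle rays born at a node of kind II. Each ray thus has a *role* in its group: left, old or right.

Tag the event of a group that contains an old ray with the letter of this ray's previous event and with its previous role. Both are known on either side of the ray. Give the root event and the events of the remaining groups two further tags.

By induction on the size of its past, an event determines its level and group. In the first case, the tag identifies the previous event of the old ray as the last one with the given letter, and the role identifies the ray in that earlier group. In the remaining case, an event with letter $i$ directly follows the two events with letters $i\pm2$ appended by the parent node. Their groups determine that node.

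Let the slot of a node be the current event of its right ray, indexed by the role of that ray. This gives (L1). The kinds, rays, roles and tags form a finite state, which gives (L2).

After a node appends $0$, the maximal events of its run have letters in $\{4,0,1\}$. After it appends $2\,3$, they have letters $2$ and $3$. Its children append only other letters. Hence any two occurrences of a letter are separated by a different letter that shares a station with it.

If $vv$ is a factor of a run $w_\beta$, every connected component of $v$ therefore contains two different letters and uses at least three stations. There are only five stations, so $v$ is connected, which is (L3). Lemmas 13 and 11 complete the proof. ∎
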